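\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{stability}{Theorem~\ref{t:stability}}
\newtheorem*{covering}{Theorem~\ref{t:cover}}
\newtheorem*{analytic}{Theorem~\ref{t:analytic}}
\newtheorem*{dichotomy}{Theorems~\ref{t:meas} and~\ref{t:nonmeas}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\covN}{\operatorname{cov}(\mathcal{N})}
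\newcommand{\MLdim}{\dim_{ML}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Infinite stability of the modified lower dimension]{The exact range of stability and measurability of the modified lower dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A75; Secondary 03E15, 03E17, 28A20}
\keywords{modified lower dimension, stability, covering number, analytic set, Effros Borel structure}

\begin{abstract}
The modified lower dimension $\MLdim X$ of a metric space $X$ is the supremum of the lower dimensions of its subsets. Balka, Elekes and Kiss proved that it is finitely stable. We determine exactly how far stability extends.

If a complete space $X$ is the union of fewer than $\covM$ arbitrary sets $E_i$, then $\MLdim X=\sup_i \MLdim E_i$. Here $\covM$ is the covering number of the meager ideal. This bound is optimal in every complete space with $0<\MLdim X<\infty$: such a space is the union of $\covM$ closed sets of modified lower dimension zero. For every analytic set in $\R^d$ and every cardinal $\kappa$, we compute how far the dimension can be lowered by cutting the set into $\kappa$ pieces.

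We also show that on the closed subsets of a complete separable space, $\MLdim$ is either of Baire class $2$ or not Borel measurable. The first case occurs if and only if some $\sigma$-compact set meets every compact set of positive lower dimension.
\end{abstract}
\maketitle

\section{Introduction}

The lower dimension, which goes back to Larman~\cite{L}, measures how sparse a space can be at any location and scale. It is not monotone, and this led Fraser and Yu~\cite{FY} to modify it. Fraser's book \cite{F} describes both notions and their applications.

\begin{definition}
Let $(X,\rho)$ be a metric space. Write $B(x,R)$ for the closed ball, and $N_r(E)$ for the least number of sets of diameter at most $r$ that cover $E$. The \emph{lower dimension} $\dim_L D$ of a non-empty set $D\subset X$ is the supremum of those $\beta\geq 0$ for which there is a $C>0$ such that
\begin{equation}\label{e:def}
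N_r(B(x,R)\cap D)\geq C(R/r)^\beta \quad\text{for all } x\in D \text{ and } 0<r<R\leq 1.
\end{equation}
We set $\dim_L\emptyset=0$. The \emph{modified lower dimension} of $E\subset X$ is
\[
\MLdim E=\sup\{\dim_L D: D\subset E\}.
\]
\end{definition}

In \cite{BEK} the condition $R\leq \diam D$ replaces $R\leq 1$. This does not affect $\MLdim$, see \cite[Remark~1.6]{BEK}. We will use freely that $\dim_L$ is invariant under bi-Lipschitz maps and under taking closures \cite{F2,F}.

Our main subject is stability. It was established for two sets at positive distance in \cite{FY}, and for two closed subsets of $\R^d$ in \cite{F}. Balka, Elekes and Kiss \cite[Theorem~2.2]{BEK} removed these restrictions.

\begin{theorem}[Balka--Elekes--Kiss]\label{t:BEK}
Any two subsets $E,F$ of a metric space satisfy $\MLdim (E\cup F)=\max\{\MLdim E,\MLdim F\}$.
\end{theorem}

As $\MLdim\mathbb{Q}=1$, an extension to infinitely many sets needs a hypothesis on the union. No hypothesis on the pieces is needed. Let $\covM$ be the least number of nowhere dense sets that cover $\R$. This cardinal is uncountable, and it equals the continuum under Martin's axiom. A short category argument based on \cite{BEK} gives the following.

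\begin{stability}
Let $X$ be a completely metrizable metric space. If $X=\bigcup_{i\in I}E_i$ and $|I|<\covM$, then $\MLdim X=\sup_{i\in I}\MLdim E_i$.
\end{stability}

Our main result, proved in Section~\ref{s:cover}, says that stability fails completely at $\covM$.

\begin{covering}
Every complete metric space $X$ with $\MLdim X<\infty$ is the union of at most $\covM$ closed sets of modified lower dimension zero.
\end{covering}

\begin{corollary}
Let $X$ be complete and let $0\leq\alpha<\MLdim X<\infty$. The least number of sets of modified lower dimension at most $\alpha$ that cover $X$ is exactly $\covM$.
\end{corollary}

\begin{remark}
The closest earlier result we know is topological: Banakh, Morayne, Ra{\l}owski and \.Zeberski \cite{BMRZ} showed that exactly $\covM$ tame Cantor sets are needed to cover $\R^d$. For the Hausdorff dimension, the analogue of Theorem~\ref{t:cover} is not provable even in $\R$. Indeed, the number $\covN$ of null sets needed to cover $\R$ exceeds $\covM$ in the random model \cite{BJ}.

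The hypothesis $\MLdim X<\infty$ cannot be omitted from Theorem~\ref{t:cover}, see Example~\ref{ex}. We do not determine the exact covering number of infinite dimensional spaces such as $\ell^1$.
\end{remark}

In Section~\ref{s:stability} we also treat unions that are only analytic. For a finite sequence $s$, let $|s|$ be its length, $s^\frown i$ its extension by $i$, and $[s]$ the set of its infinite extensions. We identify $l\in\N$ with $\{0,\dots,l-1\}$.

\begin{analytic}
Let $A$ be an analytic subset of a complete separable metric space, and let $\alpha\geq0$. The following are equivalent:
\begin{enumerate}
\item $A$ is not a countable union of sets $E_i$ with $\MLdim E_i\leq\alpha$;
\item $A$ is not a union of fewer than $\covM$ such sets;
\item some continuous $f\colon\N^\omega\to A$ has $\dim_L f([s])>\alpha$ for all $s\in\N^{<\omega}$.
\end{enumerate}
\end{analytic}

This is modelled on Solecki's theorem \cite{So} on covering analytic sets by closed sets. That theorem does not apply here, because taking closures can increase $\MLdim$. Together, Theorems~\ref{t:BEK}, \ref{t:analytic} and~\ref{t:cover} settle the stability problem for every number of pieces.

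\begin{corollary}
Let $A\neq\emptyset$ be an analytic subset of $\R^d$, or of any complete separable space of finite modified lower dimension. For every cardinal $\kappa\geq1$,
\[
\inf_{A=\bigcup_{i<\kappa}E_i}\ \sup_{i<\kappa}\MLdim E_i=
\begin{cases}
\MLdim A & \text{if $\kappa$ is finite},\\
\sup_f\inf_s\dim_L f([s]) & \text{if }\aleph_0\leq\kappa<\covM,\\
0&\text{if }\kappa\geq\covM,
\end{cases}
\]
where $f$ runs over the continuous maps $\N^\omega\to A$ and $s$ runs over $\N^{<\omega}$.
\end{corollary}

By Theorem~\ref{t:stability} the first two values agree when $A$ is $G_\delta$.

\bigskip

Sections~\ref{s:meas} and~\ref{s:nonmeas} concern measurability. For a complete separable space $X$, let $\iF(X)$ be the set of its non-empty closed subsets. We give it the \emph{Wijsman topology}, generated by the maps $F\mapsto\dist(x,F)$, $x\in X$. This topology is Polish and its Borel sets form the Effros Borel structure \cite{Be}. For compact $X$ it is the topology of the Hausdorff metric.

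By \cite[Theorems~4.3 and~5.1]{BEK}, the map $\MLdim$ is of Baire class $2$ on the compact subsets of any metric space, but it is not Borel on $\iF(\ell^1)$. We find the exact dividing line for closed sets. Put
\[
\iA_\alpha=\{F\in\iF(X):\MLdim F>\alpha\}.
\]

\begin{dichotomy}
Let $X$ be a complete separable metric space and let $\alpha\geq0$. If some $\sigma$-compact subset of $X$ meets every compact $K\subset X$ with $\dim_L K>\alpha$, then $\iA_\alpha$ is $F_\sigma$. Otherwise $\iA_\alpha$ is complete analytic.
\end{dichotomy}

Completeness is meant with respect to Borel reductions. If the above condition holds for $\alpha=0$, then it holds for all $\alpha$. Hence we obtain the following.

\begin{corollary}
For a complete separable metric space $X$ the following are equivalent:
\begin{enumerate}
\item $\MLdim\colon\iF(X)\to[0,\infty]$ is Borel measurable;
\item $\MLdim\colon\iF(X)\to[0,\infty]$ is of Baire class $2$;
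\item some $\sigma$-compact set meets every compact $K\subset X$ with $\dim_L K>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
A separable Banach space $X$ has these properties if and only if it is finite dimensional. Indeed, finite dimensional spaces are $\sigma$-compact. If $X$ is infinite dimensional, $S$ is $\sigma$-compact and $K$ is a segment, then the $\sigma$-compact set $S-K$ omits some point $x$, and $K+x$ misses $S$.
\end{remark}

\section{Infinite stability of the modified lower dimension}\label{s:stability}

Here we prove Theorems~\ref{t:stability} and~\ref{t:analytic}. We use the standard fact that no non-empty Polish space is the union of fewer than $\covM$ nowhere dense sets.

\begin{theorem}\label{t:stability}
Let $X$ be a completely metrizable metric space. If $X=\bigcup_{i\in I}E_i$ and $|I|<\covM$, then $\MLdim X=\sup_{i\in I}\MLdim E_i$.
\end{theorem}

\begin{proof}
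Let $0\leq\alpha<\MLdim X$. By monotonicity it suffices to find an $i$ with $\MLdim E_i>\alpha$. It follows from \cite[Theorem~3.1]{BEK} that some countable subset of $X$ has lower dimension greater than $\alpha$. Its closure $Y$ is a Polish space with $\dim_L Y>\alpha$. So for some $i$ and some non-empty relatively open $U\subset Y$, the set $E_i\cap U$ is dense in $U$. By \cite[Lemma~2.1]{BEK} there is a relatively open $V\subset U$ with $\dim_L V\geq\dim_L Y$. As $E_i\cap V$ is dense in $V$, we get $\dim_L(E_i\cap V)>\alpha$.
\end{proof}

For the rest of the section fix $\alpha\geq 0$ and a separable metric space $X$. Let $\iJ$ be the $\sigma$-ideal of countable unions of sets $E\subset X$ with $\MLdim E\leq\alpha$. Call $D\subset X$ \emph{thick} if $\dim_L D>\alpha$ and no non-empty relatively open subset of $D$ belongs to $\iJ$.

\begin{lemma}\label{l:thick}
Every set $A\notin\iJ$ has a thick subset.
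\end{lemma}

\begin{proof}
For rationals $C>0$, $\beta>\alpha$ and for $E\subset X$, let $E^{C,\beta}$ be the union of all $D\subset E$ that satisfy \eqref{e:def}. This union satisfies \eqref{e:def} too, and it increases with $E$.

Fix a countable base of $X$. Consider the triples $(C,\beta,U)$, with $U$ basic open, for which some $N\in\iJ$ satisfies
\begin{equation}\label{e:N}
(A\setminus N)^{C,\beta}\cap U=\emptyset.
\end{equation}
Choose one such $N$ for each of them, and let $N_0\in\iJ$ be the union of the chosen sets. Whenever \eqref{e:N} holds for some $N\in\iJ$, it holds for $N_0$.

Since $A\setminus N_0\notin\iJ$, we have $\MLdim(A\setminus N_0)>\alpha$. Hence $D=(A\setminus N_0)^{C,\beta}$ is non-empty for some $C,\beta$, and then $\dim_L D\geq\beta>\alpha$. Suppose that $U$ is basic open and $D\cap U\in\iJ$. For $N=N_0\cup(D\cap U)$ we have $(A\setminus N)^{C,\beta}\subset D\setminus N$, so \eqref{e:N} holds. Therefore it holds for $N_0$, that is, $D\cap U=\emptyset$. Thus $D$ is thick.
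\end{proof}

\begin{theorem}\label{t:analytic}
Let $A$ be an analytic subset of a complete separable metric space, and let $\alpha\geq0$. The following are equivalent:
\begin{enumerate}
\item $A$ is not a countable union of sets $E_i$ with $\MLdim E_i\leq\alpha$;
\item $A$ is not a union of fewer than $\covM$ such sets;
\item some continuous $f\colon\N^\omega\to A$ has $\dim_L f([s])>\alpha$ for all $s\in\N^{<\omega}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (3), and let $A$ be the union of fewer than $\covM$ sets $E_i$. Some $f^{-1}(E_i)$ is dense in some $[s]$. Then $E_i\cap f([s])$ is dense in $f([s])$, so $\MLdim E_i>\alpha$. This proves (2).

Assume (1), and let $g\colon\N^\omega\to A$ be a continuous surjection. For $s\in\N^{<\omega}$ we construct $t_s\in\N^{|s|}$ and thick sets $D_s\subset g([t_s])$ such that
\begin{enumerate}[(i)]
\item $t_{s^\frown i}$ extends $t_s$ and $D_{s^\frown i}\subset D_s$ for all $i$;
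\item every non-empty relatively open subset of $D_s$ contains some $D_{s^\frown i}$.
\end{enumerate}
Lemma~\ref{l:thick} provides $D_\emptyset$. Given $D_s$, let $\{U_i\}_{i\in\N}$ be a base of $D_s$ consisting of non-empty sets. As $U_i\notin\iJ$, there is an $m$ with $U_i\cap g([{t_s}^\frown m])\notin\iJ$. Let $D_{s^\frown i}$ be a thick subset of this set, and let $t_{s^\frown i}={t_s}^\frown m$.

The map $f(z)=g(\bigcup_n t_{z\res n})$ is continuous. By the continuity of $g$, every neighborhood of $f(z)$ contains $D_{z\res n}$ for all large $n$. So (i) gives $f([s])\subset\overline{D_s}$ for every $s$. Applying this to the sequences $s^\frown i$ and using (ii), we see that $f([s])$ is dense in $\overline{D_s}$. Hence $\dim_L f([s])=\dim_L D_s>\alpha$, which is (3).
\end{proof}

\section{Covering by sets of modified lower dimension zero}\label{s:cover}

This section is devoted to Theorem~\ref{t:cover}. From now on $(X,\rho)$ is complete, $k,l\geq2$ are integers, and $r_n=k^{-n}$. A set is \emph{$\delta$-separated} if its distinct points are at distance greater than $\delta$. We put $\dist(x,\emptyset)=\infty$. The next definition and lemma adapt the regular sets of \cite[Section~3]{BEK} to our needs.

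\begin{definition}
Non-empty closed sets $\{D_s\}_{s\in l^{<\omega}}$ form a \emph{$(k,l)$-scheme} if there are $c_1,c_2>0$ such that for all $s$ and all distinct $i,j<l$ we have
\[
D_{s^\frown i}\subset D_s,\qquad \diam D_s\leq c_1r_{|s|},\qquad \dist(D_{s^\frown i},D_{s^\frown j})\geq c_2r_{|s|}.
\]
The \emph{limit set} of the scheme is $\bigcap_n\bigcup_{s\in l^n}D_s$. Points $\{y_s\}_{s\in l^{<\omega}}$ form a \emph{$(k,l)$-family} if for all $s$ and all distinct $i,j<l$ we have
\[
\rho(y_s,y_{s^\frown i})\leq r_{|s|},\qquad \rho(y_{s^\frown i},y_{s^\frown j})\geq200r_{|s|+1}.
\]
A non-empty set $D$ is \emph{$(k,l)$-branching} if $D\cap B(x,r_n)$ has a $200r_{n+1}$-separated subset of size $l$ for all $x\in D$ and $n\in\N$.
\end{definition}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item The limit set of a $(k,l)$-scheme is compact and has lower dimension $\log l/\log k$.
\item If $\dim_L D>\beta>0$, then $D$ is $(k,\lceil k^\beta\rceil)$-branching for all large $k$.
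\item Every $(k,l)$-branching set contains a $(k,l)$-family. The closure of a $(k,l)$-family contains the limit set of a $(k,l)$-scheme.
\item Let $\alpha\geq 0$. A closed set $F$ satisfies $\MLdim F>\alpha$ if and only if it contains a $(k,l)$-family for some $k,l$ with $\log l/\log k>\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $l^\omega$ the metric $k^{-\min\{n:z(n)\neq z'(n)\}}$, in which its lower dimension is $\log l/\log k$. Sending $z$ to the unique point of $\bigcap_n D_{z\res n}$ is a bi-Lipschitz map onto the limit set.

(2) Let $D$ satisfy \eqref{e:def} with an exponent $\gamma>\beta$. Let $Z$ be a maximal $200r_{n+1}$-separated subset of $D\cap B(x,r_n)$. The balls of radius $200r_{n+1}$ centered in $Z$ cover $D\cap B(x,r_n)$. Hence $|Z|\geq C(k/400)^\gamma\geq k^\beta$ for all large $k$, independently of $x$ and $n$.

(3) The family is obtained by recursion. Given a family, the balls $B(y_s,2r_{|s|})$ form the required scheme.

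(4) This follows from (1)--(3).
\end{proof}

A space of finite modified lower dimension need not be doubling. The next lemma is our substitute for the doubling property.

\begin{lemma}\label{l:thin}
Let $\log l/\log k>\MLdim X$. There are sets $Y_n\subset X$ and colorings $\chi_n\colon Y_n\to l$ such that
\begin{enumerate}[(i)]
\item every $x\in X$ satisfies $\dist(x,Y_n)\leq50r_{n+1}$ for infinitely many $n$;
\item every color class of $\chi_n$ is $5r_n$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Define decreasing sets $Z_\xi$ by transfinite recursion. Let $Z_0=X\times\N$, and take intersections at limit ordinals. Let $Z_{\xi+1}$ consist of those $(x,n)\in Z_\xi$ for which
\[
\{y\in B(x,10r_n):(y,n+1)\in Z_\xi\}
\]
has a $50r_{n+1}$-separated subset of size $l$. The sequence stabilizes at a set $Z_\infty$.

Suppose that $(y_\emptyset,m)\in Z_\infty$. Then we can recursively choose points $y_s$ with $(y_s,m+|s|)\in Z_\infty$ such that the $l$ points $y_{s^\frown i}$ lie in $B(y_s,10r_{m+|s|})$ and have mutual distances greater than $50r_{m+|s|+1}$. The balls $B(y_s,20r_{m+|s|})$ form a $(k,l)$-scheme, which is impossible by Lemma~\ref{l:basic}(1). Hence $Z_\infty=\emptyset$. Let $\rk(x,n)$ be the ordinal $\xi$ with $(x,n)\in Z_\xi\setminus Z_{\xi+1}$.

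Let $Y_n$ be a maximal $50r_{n+1}$-separated subset of
\[
P_n=\{x\in X:\rk(x,n+1)\geq\rk(x,n)\}.
\]
There is no infinite strictly decreasing sequence of ordinals, so every point lies in infinitely many $P_n$. This gives (i).

Suppose that a ball of radius $5r_n$ contains $l$ points of $Y_n$. Among them choose $x$ with $\xi=\rk(x,n)$ minimal. Each of the $l$ points $y$ lies in $B(x,10r_n)$ and satisfies $\rk(y,n+1)\geq\rk(y,n)\geq\xi$. Thus $(x,n)\in Z_{\xi+1}$, a contradiction. Consequently every point of $Y_n$ has fewer than $l$ other points of $Y_n$ within distance $5r_n$. Coloring $Y_n$ greedily along a well-ordering gives (ii).
\end{proof}

The key step is to construct many closed sets, with bounded overlap, each of which meets all closed branching sets. Each one is obtained by deleting a few small balls at every scale, as in McMullen's absolute game \cite{Mc}.

\begin{lemma}\label{l:key}
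Let $k\geq120$ and $\log l/\log k>\MLdim X$. There are closed sets $C_z\subset X$, $z\in2^\omega$, such that
\begin{enumerate}[(a)]
\item every $C_z$ meets every closed $(k,4)$-branching set;
\item every point of $X$ belongs to $C_z$ for fewer than $l$ values of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y_n$ and $\chi_n$ from Lemma~\ref{l:thin}, and set
\[
\varphi_n(x)=\max\Big\{0,\,1-\frac{\dist(x,Y_n)}{60r_{n+1}}\Big\},\qquad h_n=\sum_{m<n}\varphi_m.
\]
Then $0\leq\varphi_n\leq1$. For every $x$ we have $\varphi_n(x)\geq1/6$ infinitely often, so $h_n(x)\to\infty$. The Lipschitz constant of $h_n$ is at most
\begin{equation}\label{e:Lip}
\sum_{m<n}\frac{1}{60r_{m+1}}\leq\frac1{30r_n}.
\end{equation}
For $j\in\N$ and $y\in Y_n$ consider the open set
\[
V(n,j,y)=\{x\in X: |h_n(x)-j|<1 \text{ and } \rho(x,y)<60r_{n+1}\}.
\]
For $c\in l^\omega$ define the closed set
\[
C(c)=X\setminus\bigcup\{V(n,j,y): n,j\in\N,\ y\in Y_n,\ \chi_n(y)=c(j)\}.
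\]

First we show that $C(c)$ meets every closed $(k,4)$-branching set $D$. Pick any $x_0\in D$, and suppose that $x_n\in D$ has been chosen. Consider the pairs $(j,y)$ with $\chi_n(y)=c(j)$ for which $V(n,j,y)$ meets $B(x_n,2r_n)$. By \eqref{e:Lip} and $k\geq120$ they satisfy
\[
|h_n(x_n)-j|<16/15\quad\text{and}\quad\rho(x_n,y)\leq5r_n/2.
\]
The first inequality allows at most three values of $j$. By Lemma~\ref{l:thin}(ii), the second allows at most one $y$ for each $j$. Take a $200r_{n+1}$-separated set of four points in $D\cap B(x_n,r_n)$. Each of the at most three balls $B(y,62r_{n+1})$ contains at most one of them, so one of them, $x_{n+1}$, lies in none of these balls. Then $B(x_{n+1},2r_{n+1})$ is contained in $B(x_n,2r_n)$ and misses every $V(n,j,y)$ with $\chi_n(y)=c(j)$. The limit of the points $x_n$ therefore belongs to $D\cap C(c)$.

Next we show that
\begin{equation}\label{e:empty}
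\bigcap_{a<l}C(c^a)=\emptyset\quad\text{if there is a $j$ with $c^a(j)=a$ for all $a<l$.}
\end{equation}
Given $x\in X$, let $n$ be the largest index with $h_n(x)\leq j$. It exists because $h_0=0$ and $h_n(x)\to\infty$. From $h_n(x)+\varphi_n(x)>j$ we get $h_n(x)>j-1$ and $\varphi_n(x)>0$. Hence $x\in V(n,j,y)$ for some $y\in Y_n$, and $x\notin C(c^a)$ for $a=\chi_n(y)$.

Finally we use the classical construction of an independent family. Let $(m_j,\psi_j)$, $j\in\N$, list all pairs with $m_j\in\N$ and $\psi_j\colon\{0,1\}^{m_j}\to l$. For $z\in2^\omega$ put $c_z(j)=\psi_j(z\res m_j)$ and $C_z=C(c_z)$. We have proved (a). If $z_0,\dots,z_{l-1}$ are distinct, then there is a $j$ with $c_{z_a}(j)=a$ for all $a<l$. So \eqref{e:empty} gives (b).
\end{proof}

We need two facts from set theory, see \cite{BJ}. The first is that $\aleph_1\leq\covM\leq\mathfrak d$. Here $\mathfrak d$ is the least size of a family $\mathcal{D}\subset\N^\omega$ such that every $f\in\N^\omega$ is eventually bounded by a member of $\mathcal{D}$. The second is due to Bartoszy\'nski \cite{Ba}, see also \cite[Theorem~2.4.1]{BJ}.

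\begin{theorem}[Bartoszy\'nski]\label{t:B}
There is a family $\iG\subset\N^\omega$ of size $\covM$ such that for every $f\in\N^\omega$ some $g\in\iG$ satisfies $g(n)\neq f(n)$ for all but finitely many $n$.
\end{theorem}

The case distinction in the next proof is suggested by the identity $\covM=\min\{\mathfrak d,\operatorname{non}^*(\mathcal{ED}_{\rm fin})\}$ of Hru\v{s}\'ak, Meza-Alc\'antara and Minami \cite{HMM}, although we will not need the identity itself.

\begin{theorem}\label{t:cover}
Every complete metric space $X$ with $\MLdim X<\infty$ is the union of at most $\covM$ closed sets of modified lower dimension zero.
\end{theorem}

\begin{proof}
For each $m\in\N$ apply Lemma~\ref{l:key} with $k=m+120$ and a large enough $l=l_m$. Keep $\aleph_1$ of the indices, and denote the corresponding sets by $C^m_\xi$, $\xi<\omega_1$.

A closed set of positive modified lower dimension contains a closed set of positive lower dimension. By Lemma~\ref{l:basic}(2) the latter is $(m+120,4)$-branching for all large $m$. So Lemma~\ref{l:key}(a) yields the following.
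\begin{enumerate}
\item[$(*)$] If $F$ is closed, and for infinitely many $m$ there is a $\xi$ with $F\cap C^m_\xi=\emptyset$, then $\MLdim F=0$.
\end{enumerate}

\emph{Case 1: $\covM=\mathfrak d$.} Let $\mathcal{D}$ be a family of size $\mathfrak d$ as above. For $\xi<\omega_1$, $g\in\mathcal{D}$ and $n\in\N$ let
\[
F_{\xi,g,n}=\{x\in X:\dist(x,C^m_\xi)\geq2^{-g(m)}\text{ for all }m\geq n\}.
\]
These are at most $\mathfrak d$ closed sets, and they have modified lower dimension zero by $(*)$. A point $x$ lies in $C^m_\xi$ for only countably many pairs $(m,\xi)$. So there is a $\xi$ with $\dist(x,C^m_\xi)>0$ for all $m$, and then $x\in F_{\xi,g,n}$ for suitable $g$ and $n$.

\emph{Case 2: $\covM<\mathfrak d$.} Take $\iG$ from Theorem~\ref{t:B}. Partition $\N$ into sets $I_m$ with $|I_m|=l_m$, and let $e^m_0,e^m_1,\dots$ list the functions $I_m\to\N$ without repetition. For $g\in\iG$ define $\hat g\in\N^\omega$ by $g\res I_m=e^m_{\hat g(m)}$. Since $|\iG|<\mathfrak d$, there is a $b\in\N^\omega$ such that
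\[
M_g=\{m:\hat g(m)<b(m)\}\quad\text{is infinite for every } g\in\iG.
\]
For $i<b(m)$ let $U^m_i$ be the set of those $x$ for which fewer than $l_m$ indices $j<b(m)$ satisfy $\dist(x,C^m_j)\leq\dist(x,C^m_i)$. This set is open, and it contains $C^m_i$ by Lemma~\ref{l:key}(b). Moreover, every point $x$ lies in $U^m_i$ for fewer than $l_m$ values of $i$. To see this, consider among these values one that maximizes $\dist(x,C^m_i)$.

For $g\in\iG$ and $n\in\N$ let
\[
F_{g,n}=X\setminus\bigcup\big\{U^m_{\hat g(m)}:m\in M_g,\ m\geq n\big\}.
\]
These are at most $\covM$ closed sets, and they have modified lower dimension zero by $(*)$. It remains to see that they cover $X$, so let $x\in X$. Since $|I_m|=l_m$, there is an $f\in\N^\omega$ that agrees with $e^m_i$ at some point of $I_m$ whenever $x\in U^m_i$. Choose $g\in\iG$ and $n$ such that $g$ and $f$ agree nowhere on $\bigcup_{m\geq n}I_m$. Then $x\notin U^m_{\hat g(m)}$ for all $m\in M_g$ with $m\geq n$, so $x\in F_{g,n}$.
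\end{proof}

\begin{example}\label{ex}
We show that Theorem~\ref{t:cover} fails without the hypothesis $\MLdim X<\infty$. Let $X=\prod_n L_n$ be a product of non-empty sets with the complete metric $2^{-\min\{n:x(n)\neq y(n)\}}$. Let $T$ be the tree of finite initial segments of its points. By a successor we mean an immediate successor in $T$. Suppose that $E\subset X$ and $\MLdim E<\log l/\log2$. We claim that each $s\in T$ has a set $H(s)$ of fewer than $l$ successors such that
\begin{equation}\label{e:H}
\text{every $x\in E$ satisfies $x\res(n+1)\in H(x\res n)$ for infinitely many $n$.}
\end{equation}

Let $Z_0=T$, and take intersections at limit ordinals. Let $Z_{\xi+1}$ consist of those $s\in Z_\xi$ that have a \emph{witness}: a point $x\in E\cap[s]$ such that $x\res n$ has at least $l$ successors in $Z_\xi$ for all $n\geq|s|$. Suppose that the sequence stabilizes at a set $Z_\infty\neq\emptyset$. Starting from a node of $Z_\infty$ we build an $l$-ary tree whose nodes $s$ have witnesses $x_s$ for $Z_\infty$. Above $s$ we keep $x_s\res(|s|+1)$, with the same witness, and $l-1$ other successors from $Z_\infty$. The points $x_s\in E$ form a dense subset of the set of branches of this tree, which has lower dimension $\log l/\log2$. This is a contradiction.

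Thus every $s$ has a rank $\rk(s)$, namely the $\xi$ with $s\in Z_\xi\setminus Z_{\xi+1}$. Let $H(s)$ be the set of successors $t$ of $s$ such that fewer than $l$ successors of $s$ have rank at least $\rk(t)$. Considering an element of minimal rank shows that $|H(s)|<l$. Given $x\in E$ and $m$, there is an $n\geq m$ such that fewer than $l$ successors of $x\res n$ have rank at least $\rk(x\res m)$. Then either $x\res(n+1)\in H(x\res n)$ or $\rk(x\res(n+1))<\rk(x\res m)$. Since ranks cannot decrease forever, \eqref{e:H} follows.

If every $L_n$ has the same uncountable cardinality $\lambda$, then a point of $X$ can avoid the sets $H(s)$ belonging to any fewer than $\lambda$ sets $E$. So at least $\lambda$ sets of finite modified lower dimension are needed to cover $X$, and $\lambda$ is arbitrary.

If $|L_n|=2^n$, then $X$ is compact. By \eqref{e:H} and the Borel--Cantelli lemma, every set of finite modified lower dimension is null for the uniform product measure. So at least $\covN$ such sets are needed, which is consistently more than $\covM$.
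\end{example}

\section{Measurability on the space of closed sets}\label{s:meas}

We now prove the positive half of the dichotomy. It rests on a stronger form of countable stability for closed sets, which resembles the intersection properties of Cantor winning sets in \cite{BHNS}.

\begin{lemma}\label{l:avoid}
Let $X$ be complete with $\MLdim X>\alpha\geq 0$, and let $F_n\subset X$, $n\in\N$, be closed sets with $\MLdim F_n\leq\alpha$. Then there is a compact $K\subset X\setminus\bigcup_n F_n$ with $\dim_L K>\alpha$.
\end{lemma}

\begin{proof}
Choose $D\subset X$ and $\beta$ with $\dim_L D>\beta>\alpha$. Let $k$ be large and $p=\lfloor k^\beta/2\rfloor$. Then $\log p/\log k>\alpha$ and $D$ is $(k,2p)$-branching. By Lemma~\ref{l:basic} and its proof we may pass to a compact subset and assume that $X=(2p)^\omega$, with the metric $k^{-\min\{n:z(n)\neq z'(n)\}}$.

A \emph{$p$-tree with root $s$} is a tree of extensions of $s$ in which every node has $0$ or $p$ immediate successors. If it has no leaves, then its branches form a compact set of lower dimension $\log p/\log k>\alpha$. Call $s$ \emph{$n$-free} if it is the root of a finite $p$-tree all of whose leaves $t$ satisfy $[t]\cap F_n=\emptyset$.

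Suppose that $s$ is not $n$-free. Then $[s]$ meets $F_n$. Also, fewer than $p$ immediate successors of $s$ are $n$-free, so at least $p$ are not. Repeating this gives a $p$-tree without leaves whose branches lie in the closed set $F_n$, contradicting $\MLdim F_n\leq\alpha$.

So every node is $n$-free for every $n$. Start with the empty sequence. At stage $n$, attach to each leaf a finite $p$-tree witnessing that it is $n$-free, and then give $p$ immediate successors to every leaf. The result is a $p$-tree without leaves, and its branches form the required set $K$.
\end{proof}

\begin{theorem}\label{t:meas}
Let $X$ be a complete separable metric space and let $\alpha\geq0$. If some $\sigma$-compact set $S\subset X$ meets every compact $K\subset X$ with $\dim_L K>\alpha$, then $\iA_\alpha$ is $F_\sigma$.
\end{theorem}

\begin{proof}
Write $S=\bigcup_n L_n$ with $L_n$ compact. Applying Lemma~\ref{l:avoid} inside $F$ shows that $F\in\iA_\alpha$ if and only if $\MLdim(F\cap L_n)>\alpha$ for some $n$. By Lemma~\ref{l:basic}(4), the set $\iA_\alpha$ is therefore a countable union of sets of the form
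\[
\{F\in\iF(X):F\cap L_n\text{ contains a $(k,l)$-family}\}.
\]
As in \cite{BEK}, such a set is closed by compactness. Indeed, the $(k,l)$-families in $L_n$ form a compact subset of $L_n^{l^{<\omega}}$. The relation $y\in F$ is closed, since $\dist(y,F)$ is jointly continuous. So our set is the projection of a closed set along a compact factor.
\end{proof}

\section{Non-measurability in the remaining spaces}\label{s:nonmeas}

We finish with the negative half of the dichotomy. The last step of the proof follows the reduction from trees used for $\ell^1$ in \cite{BEK}. The main work is to find a replacement for the coordinate directions of $\ell^1$.

\begin{theorem}\label{t:nonmeas}
Let $X$ be a complete separable metric space and let $\alpha\geq0$. If no $\sigma$-compact subset of $X$ meets every compact $K\subset X$ with $\dim_L K>\alpha$, then $\iA_\alpha$ is complete analytic.
\end{theorem}

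\begin{proof}
The set $\iA_\alpha$ is analytic by Lemma~\ref{l:basic}(4). By Lemma~\ref{l:basic}(2), every compact $K$ with $\dim_L K>\alpha$ is $(k,l)$-branching for some $k\geq10$ and $l$ with $\log l/\log k>\alpha$. There are countably many such pairs. So we can fix one for which no $\sigma$-compact set meets all compact $(k,l)$-branching sets.

\emph{Step 1: nodes.} Let $\{q_i\}_{i\in\N}$ be dense in $X$, and put
\[
Q_{(n,i)}=B(q_i,4r_n)\setminus\bigcup_{j<i}B(q_j,4r_n).
\]
A \emph{node of level $n$} is a pair $v=(n,i)$ with $Q_v\neq\emptyset$. Let $D_v=\{x:\dist(x,Q_v)\leq2r_n\}$, so $\diam D_v\leq12r_n$. The sets $D_v$ of level $n$ form a locally finite family, because $B(q_j,r_n)$ misses $D_{(n,i)}$ for $i>j$. For a finite set $\Phi$ of nodes write $D(\Phi)=\bigcup_{w\in\Phi}D_w$.

A \emph{star} at a node $v$ of level $n$ is a sequence $(w_i)_{i<l}$ of nodes of level $n+1$ such that $D_{w_i}\subset D_v$ and $\dist(D_{w_i},D_{w_j})\geq r_{n+1}$ for $i\neq j$. A \emph{system} at $v$ is a family $\{v_s\}_{s\in l^{<\omega}}$ such that $v_\emptyset=v$ and $(v_{s^\frown i})_{i<l}$ is a star at $v_s$ for every $s$. The sets $D_{v_s}$ then form a $(k,l)$-scheme, whose limit set we call the limit set of the system.

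Every compact $(k,l)$-branching set $K$ contains the limit set of a system. Indeed, take a $(k,l)$-family $\{y_s\}$ in $K$, and let $v_s$ be the node of level $|s|$ with $y_s\in Q_{v_s}$. For $s\in l^n$ we have
\[
D_{v_{s^\frown i}}\subset B(y_{s^\frown i},10r_{n+1})\subset B(y_s,2r_n)\subset D_{v_s}.
\]
So $\{v_s\}$ is a system, and its limit set lies in the closure of $\{y_s\}$.

Call $v$ \emph{good} if for every $\sigma$-compact $S$ there is a system at $v$ whose limit set misses $S$. For each node that is not good, choose a $\sigma$-compact set showing this. The union $S_0$ of the chosen sets is $\sigma$-compact. A system whose limit set misses $S_0$ consists of good nodes. Hence good nodes exist, and we have the following.
\begin{enumerate}
\item[$(**)$] If $v$ is good and $L$ is compact, then there is a system of good nodes at $v$ whose limit set misses $L$.
\end{enumerate}

\emph{Step 2: fronts.} We define the \emph{fronts} at good nodes inductively. The set $\{v\}$ is a front at $v$. If $(w_i)_{i<l}$ is a star of good nodes at $v$ and $\Phi_i$ is a front at $w_i$, then $\bigcup_i\Phi_i$ is a front at $v$. Thus a front is the set of leaves of a finite tree of stars, and we regard this tree as given along with the front. Call a good node $v$ \emph{divergent} if there are fronts $\Phi_j(v)\neq\{v\}$ at $v$ such that the sequence $(D(\Phi_j(v)))_{j\in\N}$ is locally finite. We claim that every good node is divergent.

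Let $W$ be the set of good nodes that are not divergent. We first show that for each $v\in W$ there is a finite set $H(v)\subset W$ that meets every star of good nodes at $v$. Suppose not, and write $W$ as an increasing union of finite sets $W_j$. For each $j$ there is a star $(w_{j,i})_{i<l}$ of good nodes at $v$ that avoids $W_j$. After passing to a subsequence, each sequence $j\mapsto w_{j,i}$ is either injective or constant. In the injective case put $\Phi_{j,i}=\{w_{j,i}\}$. In the constant case its value $w$ is not in $W$, so $w$ is divergent and we put $\Phi_{j,i}=\Phi_j(w)$. In both cases $(D(\Phi_{j,i}))_j$ is locally finite. So the fronts $\bigcup_{i<l}\Phi_{j,i}$ show that $v$ is divergent, a contradiction.

We may assume that the nodes of $H(v)$ are on the level following that of $v$. Now suppose that $v\in W$. Put $H_0=\{v\}$ and $H_{m+1}=\bigcup_{w\in H_m}H(w)$. The set $L=\bigcap_m D(H_m)$ is closed and totally bounded, hence compact. For every system $\{v_s\}$ of good nodes at $v$ there is a $z\in l^\omega$ with $v_{z\res m}\in H_m$ for all $m$, so its limit set meets $L$. This contradicts $(**)$ and proves the claim.

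\emph{Step 3: the reduction.} Fix a good node $v$. For $u\in\N^{<\omega}$ define fronts $\Psi_u$ at $v$ by
\[
\Psi_\emptyset=\{v\},\qquad\Psi_{u^\frown j}=\bigcup_{w\in\Psi_u}\Phi_j(w).
\]
The nodes of $\Psi_u$ have level at least $|u|$. The sets $D(\Psi_{u^\frown j})$, $j\in\N$, form a locally finite sequence of closed subsets of $D(\Psi_u)$. Pick a point $x_w\in D_w$ for each node $w$. For a non-empty tree $T\subset\N^{<\omega}$ and $u\in T$ let
\[
F_u(T)=\overline{\{x_w:w\in\Psi_t \text{ for some $t\in T$ with } t\supset u\}},\qquad F(T)=F_\emptyset(T).
\]
For open $U\subset X$ the set $\{T:F(T)\cap U\neq\emptyset\}$ is open in the space of trees, so $T\mapsto F(T)$ is Borel. The trees with an infinite branch form a complete analytic set \cite[27.1]{Ke}. It therefore suffices to show that $F(T)\in\iA_\alpha$ exactly for these trees.

Suppose that $T$ has no infinite branch. Since $F_{u^\frown j}(T)\subset D(\Psi_{u^\frown j})$, local finiteness gives
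\[
F_u(T)=\{x_w:w\in\Psi_u\}\cup\bigcup\{F_{u^\frown j}(T):u^\frown j\in T\}.
\]
By well-founded induction $F(T)$ is countable. It is also complete, so $\MLdim F(T)=0$ by Theorem~\ref{t:stability}.

Suppose that $z$ is an infinite branch of $T$. The finite trees of stars behind the fronts $\Psi_{z\res n}$ extend one another, and their union is a system at $v$. For every $n$, each point of its limit set lies in $D_w$ for some $w\in\Psi_{z\res n}$, hence within $12r_n$ of $F(T)$. So $F(T)$ contains this limit set, and $\MLdim F(T)\geq\log l/\log k>\alpha$.
\end{proof}

\end{document}
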